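\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}{Assumption}
\setlist[enumerate]{label=\normalfont{(\arabic*)}}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\wot}{\textsc{wot}}
\newcommand{\spn}{\operatorname{span}}
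\newcommand{\wspn}{\overline{\spn}^{\,\wot}}
\newcommand{\In}{\operatorname{In}}
\newcommand{\Fin}{\operatorname{Fin}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\wotimes}{\mathbin{\overline{\otimes}}}

\begin{document}

\title{Wandering vectors for Artin monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Kennedy, a free semigroup algebra is either a von Neumann algebra or has a wandering vector. We determine the Artin monoids for which this dichotomy holds in every Nica covariant representation. With at least two generators, they are exactly the irreducible monoids that are not of spherical type. For these we obtain a structure theorem, a Lebesgue-von Neumann-Wold decomposition and self-adjoint examples, and we show that absolute continuity implies analyticity. Each of the remaining monoids has an analytic representation without wandering vectors.
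\end{abstract}

\subjclass[2020]{Primary: 47L80, 47L55. Secondary: 20F36, 46L05.}
\keywords{free semigroup algebra, Artin monoid, wandering vector, Nica covariance, absolute continuity}

\maketitle
\tableofcontents

\section{Introduction}

Wermer \cite{Wermer} showed that the \wot-closed algebra generated by a unitary operator is self-adjoint unless the operator has a wandering vector. The corresponding statement for isometries with pairwise orthogonal ranges took much longer to prove. Such families give the representations of the Toeplitz-Cuntz algebras, and Davidson and Pitts \cite{DP} proposed their \wot-closed algebras, the free semigroup algebras, as an invariant for these representations. Davidson, Katsoulis and Pitts \cite{DKP} split every free semigroup algebra into a slice of a von Neumann algebra and an analytic part, and asked whether the analytic part must have wandering vectors. Read \cite{Read} showed that the analytic part can be absent. After work of Davidson, J.~Li and Pitts on absolute continuity \cite{DLP}, the question was answered positively by Kennedy \cite{Ken11,Ken13}. Thus a free semigroup algebra is either a von Neumann algebra or has a wandering vector.

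Muhly and Solel \cite{MS} asked how far Kennedy's results reach. Davidson, Dor-On and B.~Li \cite{DDL} extended them to the path semigroupoids of all countable directed graphs. In both settings, two words with a common extension are comparable, so that each product $V_p^*V_q$ of the operators attached to two words is zero, a word, or the adjoint of a word. A single relation such as $st=ts$ or $sts=tst$ destroys this property. For $2$-graphs on one vertex, Fuller and Yang \cite{FY} found a triangular form for the algebra, sufficient conditions for wandering vectors, and atomic representations of periodic $2$-graphs that have none.

Here we settle the wandering vector problem for all finitely generated Artin monoids. Let $S$ be a finite set, and for distinct $s,t\in S$ let $m_{st}=m_{ts}\in\{2,3,\dots,\infty\}$. The associated \emph{Artin monoid} is
\[
 P=\big\langle\, S : \underbrace{sts\cdots}_{m_{st}}=\underbrace{tst\cdots}_{m_{st}}\ \text{ whenever } m_{st}<\infty \,\big\rangle^+ .
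\]
Call $s$ and $t$ \emph{adjacent} if $m_{st}\ge3$. The monoid is \emph{irreducible} if the resulting graph is connected, and in general it is the direct product of the monoids of the components. It is \emph{spherical} if the Coxeter group obtained by adding the relations $s^2=e$ is finite. The class contains free monoids, free abelian monoids, braid monoids and all right-angled Artin monoids.

Two elements $p,q\in P$ with a common right multiple have a least one, $p\vee q$. A representation $V$ of $P$ by isometries on $\cH\neq\{0\}$ is \emph{Nica covariant} \cite{Nica} if
\[
 V_pV_p^*V_qV_q^*=\begin{cases}V_{p\vee q}V_{p\vee q}^*&\text{if } pP\cap qP\ne\varnothing,\\ 0&\text{otherwise.}\end{cases}
\]
These are the representations of the Toeplitz C*-algebra of $P$, studied in \cite{CL,LL,XLi}. For a free monoid they are given by isometries with orthogonal ranges. We write $\fS$ for the \wot-closed algebra generated by $V$, and $\fM$ for the von Neumann algebra. The algebra $\fS$ of the left regular representation $L$ on $\ell^2(P)$ is denoted $\fL_P$.

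\begin{definition}
A vector $x\ne0$ is \emph{wandering} for $V$ if the vectors $V_px$, $p\in P$, are pairwise orthogonal. The representation $V$ is \emph{absolutely continuous} if $L_p\mapsto V_p$ extends to a weak-$*$ continuous completely contractive homomorphism of $\fL_P$. It is \emph{analytic} if this extension is also completely isometric.
\end{definition}

Our main result is the following.

\medskip
\noindent{\bf Theorem \ref{T:main}.} Let $P$ be an Artin monoid with $|S|\ge2$. The following are equivalent.
\begin{enumerate}
\item $P$ is irreducible and not spherical.
\item For every Nica covariant representation of $P$, either $\fS$ is a von Neumann algebra or there is a wandering vector.
\item Every analytic Nica covariant representation of $P$ has a wandering vector.
\end{enumerate}
\medskip

Thus the dichotomy fails for $\bN^2$, for braid monoids on at least three strands, and for the product $\bF_2^+\times\bF_2^+$ of two free monoids. Nevertheless it holds in every irreducible non-spherical Artin monoid containing them. No nuclearity or amenability is assumed, which matters because only the right-angled Artin monoids are amenable in Nica's sense \cite{LL}.

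The proof rests on a combinatorial fact. In an irreducible non-spherical Artin monoid there is an element $u$ that no sequence of relations can cross, whatever is written on either side of it. We call such an element a \emph{barrier} (Definition \ref{D:barrier}). The passages from one occurrence of a barrier to a later one form a free monoid, to which Kennedy's theorem applies. The idea of using free semigroup algebras inside a larger algebra appears in \cite{FY}. What a barrier adds is that wandering vectors of the subalgebra produce wandering vectors of the whole algebra. This leads to the next result.

\medskip
\noindent{\bf Theorem \ref{T:structure}} (Structure theorem){\bf .} Let $V$ be a Nica covariant representation of an irreducible non-spherical Artin monoid. Let $\cW$ be the closed span of its wandering vectors, and let $E$ be the largest projection in $\fM$ with $\fM E\subseteq\fS$. Then
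\begin{enumerate}
\item $\cW\subseteq E^\perp\cH$, and both subspaces are invariant for $\fS$.
\item $V_uE^\perp\cH\subseteq\cW$ for every barrier $u$.
\item The projection $Z$ onto $(\fM\cW)^\perp$ is central in $\fM$, and $\fS=\fM Z\oplus\fS Z^\perp$.
\end{enumerate}
\medskip

For a free monoid one has $\cW=E^\perp\cH$. For every other monoid in the theorem the inclusion can be strict (Example \ref{E:middle}), so the triangular form of $\fS$ has three diagonal blocks instead of two. In this respect our results fall short of those for graphs in \cite{DDL}: we do not describe the middle block, and we do not prove that $\fS$ is reflexive.

The rest of the paper is arranged as follows. Section \ref{S:prelim} records the results that we quote. Barriers are constructed in Section \ref{S:barrier}. Section \ref{S:structure} contains the structure theorem, the dichotomy, and the equivalence of absolute continuity and analyticity. In Section \ref{S:LvNW} we extend representations from the free monoid of a barrier and deduce a Lebesgue-von Neumann-Wold decomposition. Section \ref{S:sa} realizes $B(\cH)$ as an algebra $\fS$. In Section \ref{S:counter} we construct analytic representations without wandering vectors and complete the proof of the main theorem.

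\section{Preliminaries}\label{S:prelim}

A \emph{graded monoid} is a cancellative monoid $P$ with a homomorphism $p\mapsto|p|$ to $\bN=\{0,1,\dots\}$, such that only the identity $e$ has length $0$ and only finitely many elements have any given length. Artin monoids are graded by word length. We call $p$ a \emph{prefix} of $q$, and write $p\preceq q$, if $q\in pP$. Suffixes are defined symmetrically.

All representations of monoids are unital and by isometries. The notation and definitions of the introduction make sense for any graded monoid, with the exception of Nica covariance. We replace it by a weaker condition: $V$ is \emph{orthogonal} if $V_p^*V_q=0$ whenever $pP\cap qP=\varnothing$.

Each $A\in\fL_P$ commutes with the right shifts, so $A\delta_q=\sum_pa_p\delta_{pq}$ for scalars $a_p$ independent of $q$. It follows that the self-adjoint elements of $\fL_P$ are scalars. The unitaries $\delta_p\mapsto z^{|p|}\delta_p$ implement automorphisms $\gamma_z$ of $\fL_P$ for $z\in\bT$. Averaging against the Fej\'er kernel shows that the polynomials
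\[
 A_n=\sum_{|p|<n}\Big(1-\frac{|p|}{n}\Big)a_pL_p
\]
satisfy $\|A_n\|\le\|A\|$ and converge weak-$*$ to $A$. The same holds for matrices over $\fL_P$.

Let $M$ be a free monoid on $d$ generators with $2\le d\le\aleph_0$, and let $M_n$ be the set of products of exactly $n$ generators. An orthogonal representation $\rho$ of $M$ is \emph{full} if $\sum_{k\in M_1}\rho_k\rho_k^*=I$ in the strong operator topology. By Popescu's Wold decomposition \cite{Pop89}, every orthogonal representation $\rho$ is the direct sum of a multiple of the left regular representation and a full representation acting on $\bigcap_n\bigoplus_{k\in M_n}\rho_k\cH$. Moreover, $L_k\mapsto\rho_k$ is completely isometric on polynomials \cite{Pop96}.

The following theorem is our analytic input. It is due to Davidson, Katsoulis and Pitts \cite{DKP}, Davidson, Li and Pitts \cite{DLP}, and Kennedy \cite{Ken11,Ken13}. For this form, including $d=\aleph_0$, take a graph with one vertex in \cite[Sections 6--8]{DDL}.

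\begin{theorem}\label{T:free}
Let $\rho$ be an orthogonal representation of $M$ on $\cH$, generating the \wot-closed algebra $\fF$. There is a projection $Q\in\fF$ with the following properties.
\begin{enumerate}
\item $\bigcap_{n}\wspn\{\rho_k:k\in M_nM\}=W^*(\rho)Q$.
\item $Q^\perp\cH$ is the closed span of the wandering vectors of $\rho$.
\item If $L_k\mapsto\ip{\rho_k\xi,\xi}$ extends to a weak-$*$ continuous functional on $\fL_M$, then $\xi\in Q^\perp\cH$.
\item $\rho$ is analytic if and only if $Q=0$.
\end{enumerate}
If $\rho$ is full, then $\rho=\rho^{a}\oplus\rho^{s}\oplus\rho^{d}$, where $Q=0$ for the first summand and $Q=I$ for the second. For the third, the range of $Q$ is cyclic for $\fF$ and the range of $Q^\perp$ is cyclic for $\fF^*$.
\end{theorem}

Now let $P$ be an Artin monoid. For $x\in P$, let $\In(x)$ be the set of generators that are prefixes of $x$, and let $\Fin(x)$ be the set of those that are suffixes. A subset of $S$ is spherical if it generates a finite subgroup of the Coxeter group. An element of $P$ is \emph{reduced} if its image in the Coxeter group has the same length. We use the following standard facts, the first from Brieskorn and Saito \cite{BS} and the second from Michel \cite{Michel}.
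\begin{enumerate}[leftmargin=13mm]
\item[(A1)] $P$ is cancellative. A set $T\subseteq S$ has a common right multiple if and only if it is spherical. Its least common right multiple $\Delta_T$ is then the reduced element representing the longest element of the subgroup generated by $T$, and $\In(\Delta_T)=\Fin(\Delta_T)=T$.
\item[(A2)] Every $x\in P$ has a reduced prefix $\alpha(x)$ of which all other reduced prefixes of $x$ are prefixes, and $\alpha(xy)=\alpha(x\alpha(y))$. If $x$ is reduced and $\In(y)\subseteq\Fin(x)$, then $\alpha(xy)=x$.
\end{enumerate}
In particular $\In(x)=\In(\alpha(x))$. Reversal of words is an anti-automorphism of $P$, so each statement about prefixes has a mirror image about suffixes. Note also that the defining relations preserve the set of letters occurring in a word.

\section{Barriers in Artin monoids}\label{S:barrier}

\begin{definition}\label{D:barrier}
An element $u\ne e$ of a graded monoid $P$ is a \emph{barrier} if it has a prefix $u_1$ such that, for all $p,q,x,y\in P$,
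\begin{enumerate}[leftmargin=13mm]
\item[(B1)] if $pux=quy$ and $|p|\le|q|$, then $q\in pP$ and $x\in Py$;
\item[(B2)] if $q\preceq pux$, then $q\preceq pu_1$ or $pu_1\preceq q$.
\end{enumerate}
\end{definition}

With $u=e$, condition (B1) would be Levi's characterization of free monoids. For a simple example, let $s\ne e$ and $t\ne e$ belong to the two factors of a free product of graded monoids. Then $st$ is a barrier, as one sees from the decomposition into syllables.

In an Artin monoid it may happen that any two generators have a common multiple, and barriers are harder to find. The first step is to find a word whose initial letter cannot be changed by multiplication on the right. The next two lemmas adapt the proof of Abbes, Gou\"ezel, Jug\'e and Mairesse that the Charney graph is connected \cite[Section 2.2.7]{AGJM}. A related notion of blocking sequence appears in \cite{BCMR}.

For $T\subseteq S$ and $t\in S\setminus T$, put $T^t=\{t\}\cup\{r\in T:m_{rt}=2\}$.

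\begin{lemma}\label{L:move}
Let $T$ be spherical, let $t\in S\setminus T$, and suppose that $\In(y)\subseteq T$. Then $\In(\Delta_Ty)=T$ and $\In(t\Delta_Ty)=T^t$.
\end{lemma}

\begin{proof}
Both $\Delta_T$ and $t\Delta_T$ are reduced, and have every element of $T$ as a suffix. By (A2), $\alpha(\Delta_Ty)=\Delta_T$ and $\alpha(t\Delta_Ty)=t\Delta_T$. So it remains to compute $\In(t\Delta_T)$, which clearly contains $T^t$.

Let $r\in\In(t\Delta_T)$ with $r\ne t$. Then the alternating word $trt\cdots$ of length $m_{rt}$ is a prefix of $t\Delta_T$. Cancelling $t$, the word $rtr\cdots$ of length $m_{rt}-1$ is a prefix of $\Delta_T$. Only letters of $T$ occur in $\Delta_T$, so $r\in T$ and $m_{rt}=2$.
\end{proof}

The case of a singleton will be used repeatedly. If $s$ and $t$ are adjacent, then
\begin{equation}\label{E:single}
 \In(y)=\{s\}\quad\Longrightarrow\quad \In(sy)=\{s\}\ \text{ and }\ \In(tsy)=\{t\}.
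\end{equation}

\begin{lemma}\label{L:block}
Let $P$ be irreducible and not spherical, and let $s\in S$. There is $\beta\in P$ such that $\In(\beta x)=\{s\}$ for all $x\in P$.
\end{lemma}

\begin{proof}
Call a non-empty set $T\subseteq S$ \emph{attainable} if there is $\beta$ with $\In(\beta x)=T$ for all $x$. By (A1), every set $\In(w)$ is spherical. Hence a maximal spherical set $T$ is attainable, with $\beta=\Delta_T$. If $T$ is attained by $\beta$ and $t\notin T$, then $T^t$ is attained by $t\Delta_T\beta$, by Lemma \ref{L:move}.

Let $c$ be the least cardinality of an attainable set, and suppose that $c\ge2$. Take an attainable set $T_0$ of cardinality $c$. Since $S$ is not spherical, $T_0\ne S$. By connectedness some $t\notin T_0$ is adjacent to an element of $T_0$. Then $T_0^t$ has at most $c$ elements, hence exactly $c$, and none of them is adjacent to $t$.

We may therefore choose an attainable set $T$ of cardinality $c$ and an element $t\in T$ whose graph distance $D$ from $T\setminus\{t\}$ is at least $2$, with $D$ as small as possible. Let $r$ be the neighbour of $t$ on a shortest path to $T\setminus\{t\}$, so that $r\notin T$. If $D=2$, then $T^r$ omits two elements of $T$, and $|T^r|<c$. If $D>2$, then $T^r=(T\setminus\{t\})\cup\{r\}$, and $r$ is at distance $D-1\ge2$ from the other elements. Both cases contradict minimality.

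So some singleton is attainable. Since $\{r\}^t=\{t\}$ for adjacent $r$ and $t$, connectedness shows that every singleton is attainable.
\end{proof}

Say that $w\in P$ has a \emph{cut at $n$} if it has exactly one prefix of length $n$. This prefix is comparable with every prefix of $w$, since a prefix can be lengthened or shortened one letter at a time. By cancellation, $w$ then has exactly one suffix of length $|w|-n$, and that suffix is comparable with every suffix of $w$.

\begin{lemma}\label{L:cut}
If $\Fin(y)=\In(x)=\{s\}$, then $ysx$ has cuts at $|y|$ and at $|y|+1$.
\end{lemma}

\begin{proof}
It suffices to show that a prefix $z$ of $ysx$ with $z\not\preceq y$ satisfies $ys\preceq z$. Write $z$ as a product of generators, and let $z_0t$, with $t\in S$, be the shortest initial segment that is not a prefix of $y$. Then $y=z_0y'$ and $t\preceq y'sx$. By (A2), $\alpha(sx)=s$ and
\[
 t\preceq\alpha(y'sx)=\alpha(y's)\preceq y's .
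\]
Hence $ys=z_0tv$ for some $v\in P$. By the mirror image of \eqref{E:single}, $\Fin(ys)=\{s\}$. If $v\ne e$, then $v$ ends in $s$, and cancelling this letter gives $z_0t\preceq y$. That is false, so $ys=z_0t\preceq z$.
\end{proof}

\begin{theorem}\label{T:barrier}
Every irreducible non-spherical Artin monoid has a barrier.
\end{theorem}

\begin{proof}
Choose adjacent generators $s$ and $t$. By Lemma \ref{L:block} and its mirror image, there are $\beta,\beta'\in P$ with
\[
 \Fin(p\beta')=\{s\}\quad\text{and}\quad\In(\beta x)=\{t\}\qquad\text{for all } p,x\in P.
\]
Fix $N\ge2$ with $2N\ge\max\{|\beta|,|\beta'|\}$, and set
\[
 u=\beta's^Nt^N\beta .
\]

Let $w=pux$ and $n=|p\beta'|$. We claim that $w$ has a cut at $n+j$ for $0\le j\le2N$. By \eqref{E:single} and its mirror image, Lemma \ref{L:cut} applies to each letter of $s^N$ but the last, and to each letter of $t^N$ but the first. This gives the claim for $j\ne N$. A prefix of length $n+N$ lies between $p\beta's^{N-1}$ and $p\beta's^Nt$. Since $\In(st)=\{s\}$, it equals $p\beta's^N$. The claim follows, and so does (B2), with $u_1=\beta'$.

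For (B1), suppose that $w=pux=quy$ and $\delta=|q|-|p|\ge0$. If $\delta=0$, the cut at $n$ gives $p\beta'=q\beta'$, whence $p=q$ and $x=y$.

Suppose that $0<\delta<2N$. The letter between two consecutive cuts is determined by $w$. Comparing the two occurrences of $u$, we find that the last $2N-\delta$ letters of the word $s^Nt^N$ agree with its first $2N-\delta$ letters. This is impossible. A proper initial segment ending in $t$ contains $N$ copies of $s$, while a proper final segment contains fewer.

Finally let $\delta\ge2N$. Then $|q|\ge|p\beta'|$, so the cut at $n$ gives $p\beta'\preceq q$. Similarly $|x|=|y|+\delta\ge|\beta y|$, so the cut at $|w|-|\beta y|$ shows that $\beta y$ is a suffix of $x$.
\end{proof}

\section{The structure theorem}\label{S:structure}

\begin{assumption}
In Sections \ref{S:structure}--\ref{S:sa}, $P$ is a graded monoid with a barrier $u$ and with two distinct elements of the same length. By Theorem \ref{T:barrier}, this covers all irreducible non-spherical Artin monoids.
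\end{assumption}

Define the \emph{return monoid} of $u$, and the ideal generated by $u$, by
\[
 M=\{k\in P:uk\in Pu\},\qquad J=PuP .
\]
Then $M$ is a submonoid of $P$, and $PuM=Pu\subseteq M$.

\begin{lemma}\label{L:return}
The return monoid has the following properties.
\begin{enumerate}
\item If $c,c'\in Pu$, $|c|\le|c'|$ and $cP\cap c'P\ne\varnothing$, then $c'\in cM$.
\item $M$ is free on $d$ generators with $2\le d\le\aleph_0$, and the right ideals $kP$, $k\in M_1$, are pairwise disjoint.
\item There is a set $C\subseteq Pu$ with pairwise disjoint right ideals $cP$, such that multiplication is a bijection $C\times M\to Pu$.
\item $M_n\subseteq Pu$ for $n\ge2|u|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $c=pu$, $c'=qu$ and $pux=quy$. By (B1), $q=pa$ and $x=ky$ for some $a,k\in P$. Cancellation gives $uk=au$. Thus $k\in M$ and $c'=pau=ck$.

(2) Let $M_1$ consist of the elements of $M\setminus\{e\}$ that are not products of two elements of $M\setminus\{e\}$. It generates $M$, by induction on length. Suppose that $k,k'\in M_1$ have a common right multiple in $P$, with $|k|\le|k'|$. Applying (1) to $uk$ and $uk'$ gives $k'\in kM$, so $k=k'$. Together with cancellation, this disjointness shows that $M_1$ generates $M$ freely. As $Pu$ contains two distinct elements of the same length, $d\ge2$.

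(3) Let $C$ consist of the elements of $Pu$ that do not lie in $Pu(M\setminus\{e\})$. Then $Pu=CM$ by induction on length, and the rest follows from (1) and cancellation.

(4) Write $k\in M_n$ as $k'k''$, where $k',k''\in M$ both have length at least $|u|$. Let $uk'=a'u$ and $uk=au$. Both $u$ and $a$ are prefixes of $uk=a'uk''$, and $|u|\le|a'u_1|\le|a|$. By (B2), $u\preceq a'u_1\preceq a$. Writing $a=ub$, we get $k=bu$.
\end{proof}

By (2), an orthogonal representation of $P$ restricts to an orthogonal representation of $M$. By (4), a product of at least $2n|u|$ generators of $M$ lies in $J^n$.

\begin{lemma}\label{L:transfer}
Let $V$ be an orthogonal representation of $P$.
\begin{enumerate}
\item If $\xi$ is wandering for $V|_M$, then $V_u\xi$ is wandering for $V$.
\item If $q\in P$, $n\ge1$ and $w\in J^{|q|+1+n}$, then $V_q^*V_w$ is either $0$ or $V_{w'}$ for some $w'\in J^n$.
\end{enumerate}
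\end{lemma}

\begin{proof}
(1) Let $p\ne q$ with $|p|\le|q|$. If $puP\cap quP=\varnothing$, then $V_{pu}\xi\perp V_{qu}\xi$. Otherwise $qu=puk$ with $e\ne k\in M$, by Lemma \ref{L:return}(1). Then $\ip{V_{qu}\xi,V_{pu}\xi}=\ip{V_k\xi,\xi}=0$.

(2) Write $w=pux$ with $|p|\ge|q|$ and $x\in J^n$. If $V_q^*V_w\ne0$, then $q\preceq puxz$ for some $z$, and (B2) gives $q\preceq pu$. So $w=qw'$ with $w'\in Px\subseteq J^n$.
\end{proof}

The set $\{T\in\fM:\fM T\subseteq\fS\}$ is a \wot-closed left ideal of $\fM$. It therefore equals $\fM E$ for a unique projection $E$, which belongs to $\fS$. We call $E$ the \emph{structure projection} of $V$. It does not depend on the choice of a barrier.

\begin{theorem}[Structure theorem]\label{T:structure}
Let $V$ be an orthogonal representation of $P$ on $\cH$ with structure projection $E$. Let $\cW$ be the closed span of its wandering vectors. Then
\begin{enumerate}
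\item $\cW\subseteq E^\perp\cH$, and both subspaces are invariant for $\fS$.
\item The projection $Q$ of Theorem $\ref{T:free}$ for $V|_M$ satisfies $Q\le E$, and
\[ V_uE^\perp\cH\subseteq V_uQ^\perp\cH\subseteq\cW. \]
\item The projection $Z$ onto $(\fM\cW)^\perp$ is central in $\fM$, and $\fS=\fM Z\oplus\fS Z^\perp$.
\end{enumerate}
In particular, with $\cK=E^\perp\cH\ominus\cW$, the algebra $\fS$ is lower triangular with respect to $\cH=E\cH\oplus\cK\oplus\cW$. Its first column is all of $\fM E$, and the compression of $V_w$ to $\cK$ vanishes for every $w\in J$.
\end{theorem}

\begin{proof}
(1) If $x$ is wandering, so is each $V_px$. Hence $\cW$ is invariant. From its definition, $\fM E$ is a right ideal of $\fS$. Thus $EV_p=EV_pE$, and $E^\perp\cH$ is invariant.

Let $x$ be a wandering unit vector. The map $\delta_p\mapsto V_px$ identifies $\ell^2(P)$ with an invariant subspace, on which $\fS$ restricts into $\fL_P$. The restriction of $E$ is a projection in $\fL_P$, so it is $0$ or $I$. If it were $I$, then for $p\ne e$ the operator $V_p^*E\in\fS$ would restrict to an element of $\fL_P$ sending $\delta_p$ to $\delta_e$. There is no such element, so $Ex=0$.

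(2) Consider
\[
 \fJ=\bigcap_{n\ge1}\wspn\{V_w:w\in J^n\}\subseteq\fS .
\]
It is invariant under left multiplication by each $V_q$, and by each $V_q^*$ because of Lemma \ref{L:transfer}(2). Being \wot-closed, it is a left ideal of $\fM$, and hence $\fJ\subseteq\fM E$. By Theorem \ref{T:free}(1) and Lemma \ref{L:return}(4), $Q\in\fJ$. Therefore $Q\le E$. By Theorem \ref{T:free}(2), $Q^\perp\cH$ is spanned by wandering vectors for $V|_M$, and Lemma \ref{L:transfer}(1) gives $V_uQ^\perp\cH\subseteq\cW$.

(3) Clearly $Z\in\fM'$. The unitaries of $\fM'$ permute the wandering vectors, so they commute with $Z$, and $Z\in\fM$. If $x\in Z\cH$, then $V_uE^\perp x$ lies in both $Z\cH$ and $\cW$, so $E^\perp x=0$. Thus $Z\le E$ and $\fM Z\subseteq\fS$, which gives the decomposition.

The final statement follows from (1) and (2).
\end{proof}

\begin{corollary}[Dichotomy]\label{C:dichotomy}
For an orthogonal representation $V$ of $P$, the following are equivalent.
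\begin{enumerate}
\item $\fS$ is not a von Neumann algebra.
\item $V$ has a wandering vector.
\item $V$ has an invariant subspace that is not reducing.
\item There is a vector $\xi\ne0$ with $\sum_{p\in P}|\ip{V_p\xi,\xi}|^2<\infty$.
\end{enumerate}
In particular, if $V$ has no non-trivial invariant subspace, then $\fS=B(\cH)$.
\end{corollary}

\begin{proof}
If there is no wandering vector, then $Z=I$ and $\fS=\fM$. So (1) implies (2). If $x$ is wandering and $p\ne e$, then the invariant subspace generated by $V_px$ is orthogonal to $x=V_p^*V_px$. So (2) implies (3). It is clear that (3) implies (1) and that (2) implies (4).

Given (4), there is $\eta\in\ell^2(M)$ with $\ip{V_k\xi,\xi}=\ip{L_k\delta_e,\eta}$ for all $k\in M$. By Theorem \ref{T:free}(3), $\xi\in Q^\perp\cH$. Then $0\ne V_u\xi\in\cW$, which gives (2).
\end{proof}

\begin{corollary}\label{C:ac}
An absolutely continuous orthogonal representation $V$ of $P$ satisfies $V_u\cH\subseteq\cW$, and is analytic.
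\end{corollary}

\begin{proof}
Let $\pi$ be the extension of $V$ to $\fL_P$. Since $P$ is graded, the restriction to $M$ of its left regular representation has no full summand. It is therefore a multiple of the left regular representation of $M$. So $V|_M$ extends to a weak-$*$ continuous representation of $\fL_M$, and Theorem \ref{T:free}(3) gives $Q=0$. Hence $V_u\cH\subseteq\cW$. On the cyclic subspace of a wandering vector, $\pi$ is unitarily equivalent to the identity representation of $\fL_P$. Thus $\pi$ is completely isometric.
\end{proof}

\section{Lebesgue-von Neumann-Wold decomposition}\label{S:LvNW}

We now go in the opposite direction, from $M$ to $P$.

\begin{proposition}\label{P:extend}
Every full representation $\rho$ of $M$ extends uniquely to a representation $V$ of $P$ on the same space. It is orthogonal, and $W^*(V)=W^*(\rho)$. If $P$ is an Artin monoid, then $V$ is Nica covariant.
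\end{proposition}

\begin{proof}
Let $m=2|u|$. The ranges of $\rho_k$, $k\in M_m$, are orthogonal and span $\cH$. For $p\in P$, the elements $pk$ with $k\in M_m$ lie in $Pu\subseteq M$ and have pairwise disjoint right ideals. So
\[
 V_p=\sum_{k\in M_m}\rho_{pk}\rho_k^*
\]
is an isometry in $W^*(\rho)$, and any extension of $\rho$ must be given by this formula.

Let $w\in Pu$ and $k\in M_m$. Write $wk=k'k''$ with $k'\in M_m$ and $k''\in M$. Then $V_p\rho_w\rho_k=\rho_{pk'}\rho_{k''}=\rho_{pw}\rho_k$. Hence
\[
 V_p\rho_w=\rho_{pw}\qquad(p\in P,\ w\in Pu).
\]
It follows that $V$ is a representation and that $V_k=\rho_k$ for $k\in M$.

Fix $q\in P$ and $n\ge|q|+m$. Each $k\in M_n$ has the form $pu$ with $|p|\ge|q|$. By (B2), either $q\preceq k$ or $qP\cap kP=\varnothing$. In the first case the range of $\rho_k=V_k$ lies in that of $V_q$. In the second, $\rho_k^*V_q\rho_w=\rho_k^*\rho_{qw}=0$ for all $w\in Pu$, so the two ranges are orthogonal. Therefore
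\[
 V_qV_q^*=\sum_{k\in M_n,\ q\preceq k}\rho_k\rho_k^* .
\]
Multiplying two such expressions with the same large $n$ proves orthogonality, and also Nica covariance when $P$ is an Artin monoid.
\end{proof}

The next lemma holds for any graded monoid $P$. We state it in a form that will also apply to direct products.

\begin{lemma}\label{L:induce}
Let $N\subseteq P$ be a submonoid, $v\in P$ and $C\subseteq P$, and suppose that multiplication is a bijection $C\times N\to Pv$. Let $V$ be a representation of $P$ with $\cH=\bigoplus_{c\in C}V_c\cH$. If $V|_N$ is analytic, then so is $V$.
\end{lemma}

\begin{proof}
The bijections $P\to Pv\to C\times N$ identify $\ell^2(P)$ with $\ell^2(C)\otimes\ell^2(N)$. Under this identification, if $pc=c'k$ with $c,c'\in C$ and $k\in N$, then column $c$ of the matrix of $L_p$ has a single non-zero entry, namely $L_k$ in row $c'$. Thus $\fL_P\subseteq B(\ell^2(C))\wotimes\fL_N$.

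Identify $\cH$ with $\ell^2(C)\otimes\cH$ by $V_c\xi\mapsto\delta_c\otimes\xi$. Then $V_p$ has the same matrix, with $V_k$ in place of $L_k$. If $\pi$ is the extension of $V|_N$ to $\fL_N$, then $\id\otimes\pi$ is a weak-$*$ continuous completely isometric homomorphism sending $L_p$ to $V_p$.
\end{proof}

Following \cite{DDL}, we say that $V$ is of \emph{dilation type} if $E\cH$ is cyclic for $\fS$ and $E^\perp\cH$ is cyclic for $\fS^*$. The decomposition below is relative to the chosen barrier, and any of its summands may be absent.

\begin{theorem}\label{T:LvNW}
Every orthogonal representation of $P$ decomposes as
\[
 V=V^{l}\oplus V^{a}\oplus V^{s}\oplus V^{d},
\]
where
\begin{enumerate}
\item $V^l|_M$ is a multiple of the left regular representation of $M$;
\item $V^a$ is analytic, and its space is spanned by wandering vectors;
\item $V^s$ generates a von Neumann algebra as a \wot-closed algebra;
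\item $V^d$ is of dilation type.
\end{enumerate}
\end{theorem}

\begin{proof}
Every element of $J^n$ has a prefix in $(Pu)^n$, hence one in $M_n$. Conversely, $M_{2n|u|}\subseteq J^n$. So the full summand $\rho$ of $V|_M$ acts on
\[
 \bigcap_n\overline{\spn}\{V_w\cH:w\in J^n\}.
\]
By Lemma \ref{L:transfer}(2) this subspace reduces $V$. Let $V^l$ be the restriction to its complement. By Proposition \ref{P:extend}, the decomposition $\rho=\rho^a\oplus\rho^s\oplus\rho^d$ of Theorem \ref{T:free} also reduces $V$. We treat the three summands in turn, writing $\cH$ for the space of each.

For $V^a$, fullness and Lemma \ref{L:return} give $\cH=\bigoplus_{c\in C}V_c\cH$. By Lemma \ref{L:induce}, $V^a$ is analytic. As $Q=0$ and $C\subseteq Pu$, each $V_c\cH$ lies in $\cW$.

For $V^s$ we have $E\ge Q=I$.

For $V^d$, the space $E\cH$ contains $Q\cH$, so it is cyclic for $\fS$. Since $V_uQ^\perp\cH\subseteq\cW\subseteq E^\perp\cH$, the space $V_u^*E^\perp\cH$ contains $Q^\perp\cH$. Hence $E^\perp\cH$ is cyclic for $\fS^*$.
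\end{proof}

\section{Self-adjoint examples}\label{S:sa}

Both alternatives of the dichotomy occur. The left regular representation has wandering vectors. For the other alternative we use Read's example \cite{Read}, in the sharper form due to Davidson \cite{Dav}; see also \cite[Section 10]{DDL}.

\begin{theorem}[Read, Davidson]\label{T:Read}
There are isometries $Z_1,Z_2$ with orthogonal ranges on a Hilbert space $\cH_0$ such that every rank one operator is the \wot-limit of a bounded sequence $T_n\in\spn\{Z_w:w\in\bF_2^+,\ |w|=2^n\}$.
\end{theorem}

We pass to $d$ generators with the prefix code used in \cite[Section 10]{DDL}. Send the generators of $M$ bijectively to the words $1,21,221,\dots$ if $d=\aleph_0$. If $d$ is finite, use the first $d-1$ of these words together with the word consisting of $d-1$ copies of the letter $2$. This defines an embedding $\iota:M\to\bF_2^+$ whose range contains every word ending in $1$. Put
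\[
 \rho_k=Z_{\iota(k)},\qquad \ell(k)=|\iota(k)| .
\]
Then $\rho$ is an orthogonal representation, and $\ell$ is a second grading of $M$. We call $\rho$ the \emph{Read representation} of $M$.

Let $R$ be a rank one operator. Apply Theorem \ref{T:Read} to $RZ_1^*$ and multiply on the right by $Z_1$. This gives a bounded sequence with
\begin{equation}\label{E:Read}
 R_n\in\spn\{\rho_k:\ell(k)=2^n+1\},\qquad R_n\to R\ \text{ in the \wot}.
\end{equation}
Thus $\rho$ generates $B(\cH_0)$. In particular it has no left regular summand, so it is full. Proposition \ref{P:extend} now yields the following.

\begin{theorem}
Every irreducible non-spherical Artin monoid has a Nica covariant representation with $\fS=B(\cH_0)$.
\end{theorem}

\section{Analytic algebras without wandering vectors}\label{S:counter}

It remains to deal with reducible and spherical Artin monoids. Let $U$ be the bilateral shift on $\ell^2(\bZ)$, with standard basis $(e_n)$. Tensoring with $U$ forces analyticity. For graphs it also creates wandering vectors \cite[Section 6]{DDL}, but in the presence of relations it need not.

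\begin{lemma}\label{L:gauge}
Let $\sigma$ be a representation of a graded monoid $N$, and put $W_p=\sigma_p\otimes U^{|p|}$. If $L_p\mapsto W_p$ is completely isometric on polynomials, then $W$ is analytic. This is the case whenever $L_p\mapsto\sigma_p$ is completely isometric on polynomials.
\end{lemma}

\begin{proof}
Write $W(A)$ and $\sigma(A)$ for the images of a polynomial $A$. The Fourier transform gives
\begin{equation}\label{E:sup}
 \|W(A)\|=\sup_{z\in\bT}\|\sigma(\gamma_z(A))\|,
\end{equation}
also for matrices of polynomials. This proves the last statement.

Let $A\in\fL_N$ have coefficients $a_p$ and Fej\'er means $A_n$. The operators $W(A_n)$ have norm at most $\|A\|$, and their $(i,j)$ entries over $\bZ$ converge to $\sum_{|p|=i-j}a_p\sigma_p$. So they converge weak-$*$ to an operator $\pi(A)$ with these entries. The map $\pi$ is completely contractive. Each entry is weak-$*$ continuous in $A$, so $\pi$ is weak-$*$ continuous on bounded sets, and hence everywhere by the Krein-Smulian theorem. It is multiplicative on polynomials, and therefore on $\fL_N$.

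Finally, $W(A_n)$ is an average of conjugates of $\pi(A)$ by diagonal unitaries. Thus $\|A_n\|\le\|\pi(A)\|$ for all $n$, and $\|A\|\le\|\pi(A)\|$. The same argument applies to matrices.
\end{proof}

\begin{proposition}\label{P:spherical}
A spherical Artin monoid $P$ with $|S|\ge2$ has an analytic Nica covariant representation, no multiple of which has a wandering vector.
\end{proposition}

\begin{proof}
By \cite{BS}, any two elements of $P$ have a common right multiple, and $P$ embeds in a group $G=P^{-1}P=\bigcup_nP\Delta_S^{-n}$. The subspaces $\ell^2(P\Delta_S^{-n})$ increase to $\ell^2(G)$, and $P$ acts on each by a copy of $L$. So matrices of polynomials have the same norm over $\fL_P$ as over $\mathrm{C}^*_r(G)$.

Let $G_0$ be the kernel of the length homomorphism $G\to\bZ$. For distinct $s,t\in S$, the $n+1$ elements $s^it^{n-i}$ of length $n$ are distinct. Hence $G_0$ is infinite. Choose a faithful representation $\tau$ of $\mathrm{C}^*_r(G_0)$ that is a direct sum of irreducible ones, and let $\sigma$ be the induced representation of $G$. Induction preserves weak equivalence, so $\sigma$ defines a faithful representation of $\mathrm{C}^*_r(G)$.

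Put $W_g=\sigma_g\otimes U^{|g|}$. Its restriction to $P$ is analytic by Lemma \ref{L:gauge}, and is Nica covariant because it consists of unitaries. Its restriction to $G_0$ is a direct sum of conjugates of $\tau$, and so is a direct sum of irreducible representations.

Since $G=P^{-1}P$, a wandering vector for a multiple of $W|_P$ would generate a copy of the regular representation of $G_0$. That copy would be a direct sum of irreducible representations as well. But the regular representation of an infinite discrete group has no irreducible subrepresentation.
\end{proof}

\begin{proposition}\label{P:product}
Let $P'$ be an irreducible non-spherical Artin monoid, and let $P''$ be either another such monoid or $\bN$. Then $P'\times P''$ has an analytic Nica covariant representation, no multiple of which has a wandering vector.
\end{proposition}

\begin{proof}
Choose a barrier in $P'$. Let $M'$ be its return monoid, graded by $\ell$, and let $\rho'$ be its Read representation. If $P''\ne\bN$, define $M''$, $\ell$ and $\rho''$ in the same way. If $P''=\bN$, let $M''=\bN$ with $\ell(j)=j$, and let $\rho''$ be the trivial one-dimensional representation. Define a representation of $N=M'\times M''$ by
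\[
 W_{(k,j)}=\rho'_k\otimes\rho''_j\otimes U^{\ell(k)+\ell(j)} .
\]

We first check that $W$ is analytic. If $P''\ne\bN$, then $\rho'\otimes\rho''$ is completely isometric on polynomials, being a spatial tensor product of complete isometries. If $P''=\bN$, a polynomial $\sum_jB_j\otimes L_j$ in $\fL_N$ has norm $\sup_z\|\sum_jz^jB_j\|$. By \eqref{E:sup}, its image under $W$ has norm $\sup_z\|\rho'(\gamma_z(\sum_jz^jB_j))\|$. These numbers are equal, also for matrix coefficients. In both cases Lemma \ref{L:gauge} applies.

The restrictions of $W$ to $M'$ and $M''$ generate commuting von Neumann algebras. The first is full, and the second is full or unitary. Extend the first to $P'$ by Proposition \ref{P:extend}, and the second to $P''$ if $P''\ne\bN$. The extensions stay in these von Neumann algebras, so their product is a Nica covariant representation $V$ of $P'\times P''$. Let $v$ be the pair of barriers and $C$ the product of the sets in Lemma \ref{L:return}(3), using $e$ and $\{e\}$ in the second factor if $P''=\bN$. Then Lemma \ref{L:induce} shows that $V$ is analytic.

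Suppose that $x$ is wandering for a multiple of $V$, which we again denote by $V$. If $k\in M'$ and $j\in M''$ satisfy $\ell(k)=\ell(j)\ge1$, the powers of $U$ cancel, and
\[
 0=\ip{V_{(k,e)}x,V_{(e,j)}x}=\ip{(\rho'_k\otimes(\rho''_j)^*\otimes I)x,x}.
\]
Take rank one operators $R'$ and $R''$ on the spaces of $\rho'$ and $\rho''$, and sequences $R'_n$ and $R''_n$ as in \eqref{E:Read}. When $P''=\bN$ the second sequence can be taken constant. Then $\ip{(R'_n\otimes(R''_n)^*\otimes I)x,x}=0$ for all $n$. Tensor products of bounded \wot-convergent sequences converge in the \wot, so
\[
 \ip{(R'\otimes(R'')^*\otimes I)x,x}=0 .
\]
The identity lies in the \wot-closed span of these operators. Hence $x=0$, a contradiction.
\end{proof}

\begin{theorem}\label{T:main}
Let $P$ be an Artin monoid with $|S|\ge2$. The following are equivalent.
\begin{enumerate}
\item $P$ is irreducible and not spherical.
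\item For every Nica covariant representation of $P$, either $\fS$ is a von Neumann algebra or there is a wandering vector.
\item Every analytic Nica covariant representation of $P$ has a wandering vector.
\item $P$ has a barrier.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{T:barrier}, (1) implies (4). By Corollaries \ref{C:dichotomy} and \ref{C:ac}, (4) implies (2) and (3).

Suppose that (1) fails. If the spherical components of $S$ contain at least two generators in total, let $P_0$ be the product of their monoids. Otherwise $S$ has a non-spherical component and a second component that is non-spherical or a singleton. In that case let $P_0$ be the product of these two monoids. Either way $P=P_0\times P_1$, with $P_1$ a possibly trivial Artin monoid. Let $V^0$ be the representation of $P_0$ given by Proposition \ref{P:spherical} or \ref{P:product}, and let $\pi$ be its extension to $\fL_{P_0}$.

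Let $V$ be the infinite multiple of the representation $(p,q)\mapsto V^0_p\otimes L_q$ of $P$. It is Nica covariant. It is analytic, as we see by restricting $\pi\otimes\id$ to $\fL_P\subseteq\fL_{P_0}\wotimes B(\ell^2(P_1))$. It has no wandering vector, since its restriction to $P_0$ is a multiple of $V^0$. So (3) fails.

For an infinite multiple the \wot\ and weak-$*$ closures agree. Thus $\fS$ is completely isometrically isomorphic to $\fL_P$, and is not self-adjoint. So (2) fails as well.
\end{proof}

We end by showing that the middle block in Theorem \ref{T:structure} cannot be dropped.

\begin{example}\label{E:middle}
Let $P$ be an irreducible non-spherical Artin monoid that is not free. Choose $s\ne t$ with $m_{st}<\infty$, and let $P_0$ be the submonoid they generate. Any two elements of $P_0$ have a common right multiple in $P_0$. So we obtain an equivalence relation on $P$ by declaring $p\sim p'$ when $pP_0\cap p'P_0\ne\varnothing$.

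By cancellation, $P$ acts on the set $X$ of classes by injective maps. This gives a representation $\sigma$ on $\ell^2(X)$. A class containing a right multiple of $p$ and a right multiple of $q$ contains a common right multiple, so $\sigma$ is Nica covariant. Let $V_p=\sigma_p\otimes U^{|p|}$ and $\xi_n=\delta_{[e]}\otimes e_n$.

The elements of $\fS$ are lower triangular over $\bZ$, and the diagonal of each is a scalar multiple of $I$. Hence $\fS\ne\fM$ and $\fS$ contains no non-trivial projection, so $E=0$. On the other hand, $V_p\xi_0=\xi_n$ for each of the $n+1$ elements $p=s^it^{n-i}$. If $x$ is a wandering unit vector, Bessel's inequality gives
\[
 (n+1)|\ip{x,\xi_0}|^2=\sum_{i=0}^n|\ip{V_{s^it^{n-i}}x,\xi_n}|^2\le1
\]
for all $n$. Therefore $\xi_0\perp\cW$, and $\cW\ne E^\perp\cH$.
\end{example}

\begin{thebibliography}{BCMR23}

\bibitem[AGJM19]{AGJM} S. Abbes, S. Gou\"ezel, V. Jug\'e and J. Mairesse, \emph{Asymptotic combinatorics of Artin-Tits monoids and of some other monoids}, J. Algebra \textbf{525} (2019); arXiv:1902.02286.

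\bibitem[BCMR23]{BCMR} R. Boyd, R. Charney, R. Morris-Wright and S. Rees, \emph{The Artin monoid Cayley graph}, arXiv:2303.09504.

\bibitem[BS72]{BS} E. Brieskorn and K. Saito, \emph{Artin-Gruppen und Coxeter-Gruppen}, Invent. Math. \textbf{17} (1972), 245--271.

\bibitem[CL02]{CL} J. Crisp and M. Laca, \emph{On the Toeplitz algebras of right-angled and finite-type Artin groups}, J. Aust. Math. Soc. \textbf{72} (2002), 223--245.

\bibitem[Dav06]{Dav} K. R. Davidson, \emph{$B(H)$ is a free semigroup algebra}, Proc. Amer. Math. Soc. \textbf{134} (2006), 1753--1757.

\bibitem[DDL19]{DDL} K. R. Davidson, A. Dor-On and B. Li, \emph{Structure of free semigroupoid algebras}, J. Funct. Anal. \textbf{277} (2019); arXiv:1709.06637.

\bibitem[DKP01]{DKP} K. R. Davidson, E. Katsoulis and D. R. Pitts, \emph{The structure of free semigroup algebras}, J. Reine Angew. Math. \textbf{533} (2001), 99--125.

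\bibitem[DLP05]{DLP} K. R. Davidson, J. Li and D. R. Pitts, \emph{Absolutely continuous representations and a Kaplansky density theorem for free semigroup algebras}, J. Funct. Anal. \textbf{224} (2005), 160--191.

\bibitem[DP99]{DP} K. R. Davidson and D. R. Pitts, \emph{Invariant subspaces and hyper-reflexivity for free semigroup algebras}, Proc. London Math. Soc. \textbf{78} (1999), 401--430.

\bibitem[FY15]{FY} A. H. Fuller and D. Yang, \emph{Nonself-adjoint $2$-graph algebras}, Trans. Amer. Math. Soc. \textbf{367} (2015); arXiv:1301.1038.

\bibitem[Ken11]{Ken11} M. Kennedy, \emph{Wandering vectors and the reflexivity of free semigroup algebras}, J. Reine Angew. Math. \textbf{653} (2011), 47--73.

\bibitem[Ken13]{Ken13} M. Kennedy, \emph{The structure of an isometric tuple}, Proc. London Math. Soc. \textbf{106} (2013), 1157--1177.

\bibitem[LL20]{LL} M. Laca and B. Li, \emph{Amenability and functoriality of right-LCM semigroup C*-algebras}, Proc. Amer. Math. Soc. \textbf{148} (2020); arXiv:2001.04570.

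\bibitem[Li21]{XLi} X. Li, \emph{Left regular representations of Garside categories I. C*-algebras and groupoids}, arXiv:2110.04501.

\bibitem[Mic99]{Michel} J. Michel, \emph{A note on words in braid monoids}, J. Algebra \textbf{215} (1999), 366--377.

\bibitem[MS11]{MS} P. S. Muhly and B. Solel, \emph{Representations of Hardy algebras: absolute continuity, intertwiners, and superharmonic operators}, Integral Equations Operator Theory \textbf{70} (2011), 151--203.

\bibitem[Nic92]{Nica} A. Nica, \emph{C*-algebras generated by isometries and Wiener-Hopf operators}, J. Operator Theory \textbf{27} (1992), 17--52.

\bibitem[Pop89]{Pop89} G. Popescu, \emph{Isometric dilations for infinite sequences of noncommuting operators}, Trans. Amer. Math. Soc. \textbf{316} (1989), 523--536.

\bibitem[Pop96]{Pop96} G. Popescu, \emph{Non-commutative disc algebras and their representations}, Proc. Amer. Math. Soc. \textbf{124} (1996), 2137--2148.

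\bibitem[Rea05]{Read} C. J. Read, \emph{A large weak operator closure for the algebra generated by two isometries}, J. Operator Theory \textbf{54} (2005), 305--316.

\bibitem[Wer52]{Wermer} J. Wermer, \emph{On invariant subspaces of normal operators}, Proc. Amer. Math. Soc. \textbf{3} (1952), 270--277.

\end{thebibliography}

\end{document}
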